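# Asymptotic equivalence of locally stationary time series and Gaussian white noise: the exact smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth a time-varying spectral density must be for a locally stationary Gaussian time series to be asymptotically equivalent, in the sense of Le Cam, to bivariate Gaussian white noise with the log spectral density as drift. Equivalence holds on Hölder balls of every order $s>1$ and fails for every $s\le 1$. It was previously known only under much stronger smoothness assumptions. Our construction has three steps. It computes local periodograms on consecutive segments of the series, compares their sums over adjacent blocks of the time-frequency plane, and uses the standardized comparisons as Haar coefficients of the white noise model. The construction can be inverted, and the resulting bound on the Le Cam distance decays polynomially in the sample size.

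## 1 Introduction

Time series whose second order structure changes slowly are commonly described by a spectral density which depends on both time and frequency [see Priestley (1965) and Dahlhaus (1997)]. There is a large nonparametric theory for this function [see Neumann and von Sachs (1997) or Dahlhaus and Polonik (2006) among many others]. Much of it is guided by the analogy with a bivariate signal observed in white noise. Asymptotic equivalence [Le Cam (1986)] makes such an analogy rigorous for all decision problems with bounded loss at once. Three questions arise: (1) For which smoothness does the equivalence hold? (2) Does it fail for lower smoothness? (3) How can one type of data be transformed into the other?

For independent observations these questions have a long history. Brown and Low (1996), Nussbaum (1996) and Grama and Nussbaum (1998) treat regression, density estimation and generalized linear models with smoothness above $1/2$. Brown and Zhang (1998) give counterexamples at $1/2$, and Reiß (2008) treats Gaussian regression in dimension $d$ with smoothness above $d/2$. For stationary Gaussian series, equivalence is due to Golubev, Nussbaum and Zhou (2010). Their proof uses the fact that all Toeplitz matrices are nearly diagonal in the Fourier basis.

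The locally stationary case is harder, because the covariance matrices no longer have this structure. The closest earlier work is Butucea, Meister and Rohde (2025), who identify the bivariate white noise model and prove equivalence for Sobolev classes of high order. They use a central limit theorem in total variation whose dimension may grow only like a small power of the sample size, and this forces the high order. As far as we know, the required smoothness has remained open and no negative result is available.

In this paper we answer the three questions for Hölder classes, using statistics which resemble one from change point analysis. Preuß, Puchstein and Dette (2013) detect structural breaks by summing local periodograms over frequencies and comparing these sums on two adjacent blocks of observations [see Ng et al. (2026) for a recent use of their statistic]. We make such comparisons at all dyadic scales up to a cutoff, in time as well as in frequency, and divide each difference by the corresponding sum. Each comparison can then be transformed into a Gaussian variable, with an error governed only by the **difference** of the spectra on its two blocks. At each scale the squared differences add up to at most a constant times the squared Lipschitz constant. For $s>1$ this constant can be made small by dividing out a rough pilot estimate.

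The model is introduced in Section 2 and the main results are stated in Section 3. Section 4 describes the transformation for a given pilot, and Section 5 explains how the pilot is chosen from the data. The proofs are in Section 6, with technical details in Section 7.

Several tools come from elsewhere. Dyadic quantile transformations go back to Komlós, Major and Tusnády (1975). Brown, Carter, Low and Zhang (2004) used them for Le Cam equivalence, and Carter (2007) gave a related construction for unknown variances. Mallat, Papanicolaou and Zhang (1998) proposed local cosine bases for the approximate diagonalization of locally stationary covariances. Our pilot combines Le Cam's discretization with the randomly shifted rounding used in replicable estimation [Impagliazzo, Lei, Pitassi and Sorrell (2022)]. Butucea et al. (2025) also localize by randomizing a pilot.

## 2 Locally stationary processes

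We consider functions $g$ on $[0,1]\times\mathbb R$ which are $2\pi$-periodic in the second argument, and define

$$\|g\|_{(s)}=\|g\|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^s}\qquad(0<s\le1),$$

$$\|g\|_{(s)}=\|g\|_{(1)}+\sup_{x\ne y}\frac{|\nabla g(x)-\nabla g(y)|}{|x-y|^{s-1}}\qquad(1<s\le2).$$

For $L>0$ let $\mathcal F(s,L)$ be the set of all positive functions $f(u,\lambda)$ of this type which are even in $\lambda$ and satisfy $\|\log f\|_{(s)}\le L$. Hölder balls of order above $2$ are contained in balls of order $2$, so they need no separate treatment.

For a real function $g$ which is even in $\lambda$ put

$$c_g(u,k)=\frac1{2\pi}\int_{-\pi}^{\pi}g(u,\lambda)e^{i\lambda k}\,d\lambda,\qquad \Sigma_T(g)=\Big(c_g\big(\min(t,t')/T,\;t-t'\big)\Big)_{t,t'=1}^T.$$

With this normalization, $f\equiv1$ corresponds to white noise with variance one. In the time series experiment $\mathcal E_T$ we observe

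$$X=(X_1,\dots,X_T)^\top\sim\mathcal N(0,\Sigma_T(f)).\tag{2.1}$$

In the white noise experiment $\mathcal G_T$ we observe

$$dY(u,\omega)=\log f(u,\pi\omega)\,du\,d\omega+\sqrt{2/T}\;dW(u,\omega),\qquad(u,\omega)\in[0,1]^2,\tag{2.2}$$

where $W$ is a Brownian sheet. In both experiments $f$ ranges over $\mathcal F(s,L)$. Denote the laws of $X$ and $Y$ by $P_f$ and $Q_f$. The deficiency of $\mathcal E_T$ with respect to $\mathcal G_T$ is

$$\operatorname{def}(\mathcal E_T,\mathcal G_T)=\inf_{\mathsf K}\sup_f\|\mathsf KP_f-Q_f\|_{TV}.$$

Here $\mathsf K$ ranges over Markov kernels and $\|P-Q\|_{TV}=\sup_A|P(A)-Q(A)|$. The Le Cam distance $\Delta(\mathcal E_T,\mathcal G_T)$ is the larger of the two deficiencies. The experiments are asymptotically equivalent if it tends to zero.

## 3 The smoothness threshold

The following result answers questions (1) and (2).

**Theorem 3.1.** *Let $L>0$. There are positive constants $c,C,T_0$, depending only on $s$ and $L$, such that the following statements hold for $T\ge T_0$.*

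*a) If $1<s\le2$, then $\Sigma_T(f)$ is positive definite for all $f\in\mathcal F(s,L)$, and*

$$\Delta(\mathcal E_T,\mathcal G_T)\le C\,T^{-(s-1)/(32s)}.$$

*b) If $0<s\le1$, there is a finite set $\mathcal F_T\subset\mathcal F(s,L)$, on which $\Sigma_T(f)$ is positive definite, such that the experiments restricted to $\mathcal F_T$ satisfy*

$$\operatorname{def}(\mathcal E_T,\mathcal G_T)\ge c.$$

Deficiencies cannot decrease when the parameter set is enlarged. Part b) therefore excludes equivalence on Lipschitz balls of any fixed radius, however small.

Locally stationary processes are often defined by a linear representation

$$X_{t,T}=\sum_{l\in\mathbb Z}\psi_l(t/T)\,\varepsilon_{t-l},\qquad t=1,\dots,T,\tag{3.1}$$

with real coefficients and independent standard normal $\varepsilon_t$. Let $\psi(u,\lambda)=\sum_l\psi_l(u)e^{-i\lambda l}$ be the transfer function. The next result shows that this definition is covered as well.

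**Theorem 3.2.** *Let $1<s\le2$ and $1<s'<2$. Assign to each $f\in\mathcal F(s,L)$ a transfer function with $|\psi|^2=f$, such that $\|\psi\|_{(s')}$ is bounded uniformly in $f$. Then the total variation distance between the law of (3.1) and $P_f$ is $O(T^{(1-s')/2})$, uniformly in $f$. In particular, the experiment (3.1) is asymptotically equivalent to $\mathcal G_T$.*

**Remark 3.3.** For $s>1$ and any loss with values in $[0,1]$, every procedure in one experiment has a counterpart in the other whose risk differs by $o(1)$, uniformly in $f$. This applies, for example, to the size and power of tests for stationarity and to the coverage of confidence sets.

**Remark 3.4.** We have not tried to optimize the exponent in Theorem 3.1a). By the Sobolev embedding, the theorem covers Sobolev balls of every order above $2$ whose elements are bounded away from zero. It does not decide the case of Sobolev balls of order in $(1,2]$.

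## 4 Comparing local periodograms on adjacent blocks

Throughout this section $s>1$, and we fix $f_0\in\mathcal F(s,L)$ and $\delta\in(0,1]$. We construct kernels which are accurate when $\|\log(f/f_0)\|_{(1)}\le\delta$.

Let $N=\lfloor\sqrt T\rfloor$ and $M=\lfloor T/N\rfloor$. Put $a_j=jN$ for $0\le j<M$ and $a_M=T$. The segment lengths $N_j=a_j-a_{j-1}$ lie in $[N,2N)$. Fix a smooth function $\rho:\mathbb R\to[0,1]$ which vanishes on $(-\infty,-1/2]$ and satisfies $\rho(x)^2+\rho(-x)^2=1$. Define the tapers

$$w_j(x)=\rho\Big(\frac{x-a_{j-1}}N\Big)\,\rho\Big(\frac{a_j-x}N\Big),\qquad j=1,\dots,M.$$

In this formula only, $a_0$ is replaced by $-N/2$ and $a_M$ by $T+N/2$, so that there is no tapering at the two ends of the sample. For $l=1,\dots,N_j$ and $t\in\mathbb Z$ let

$$e_{j,l}(t)=\sqrt{2/N_j}\;w_j(t-\tfrac12)\cos\big(\lambda_{j,l}(t-\tfrac12-a_{j-1})\big),\qquad\lambda_{j,l}=\pi(l-\tfrac12)/N_j.\tag{4.1}$$

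Restricted to $\{1,\dots,T\}$, these vectors form an orthonormal basis of $\mathbb R^T$. This is a discrete local cosine basis [Coifman and Meyer (1991)], and orthonormality is verified in Section 7.2.

To the pair $(j,l)$ we attach the point $z=(a_j/T,\lambda_{j,l})$ and the rectangle

$$R=\big(a_{j-1}/T,\,a_j/T\big]\times\big((l-1)/N_j,\,l/N_j\big].$$

These rectangles partition $(0,1]^2$. Each has area $1/T$ and diameter $O(T^{-1/2})$.

We number the pairs by $i=1,\dots,T$ in such a way that

$$|z_i-z_{i'}|\le C_1\sqrt{|i-i'|/T}\tag{4.2}$$

for a universal constant $C_1$. To achieve this, divide $(0,1]^2$ into half-open dyadic squares with a common side length in $[2/\sqrt T,4/\sqrt T)$. Each square contains at least one point $(a_j/T,\lambda_{j,l}/\pi)$. List the squares along the Hilbert curve, and list the points square by square. Any $m$ consecutive squares lie in a set of diameter $O(\sqrt{m/T})$, which gives (4.2).

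Let $U$ be the orthogonal matrix with columns $e_1,\dots,e_T$, and write $\Lambda(g)=\operatorname{diag}(g(z_1),\dots,g(z_T))$.

**Step I (local periodograms).** Compute

$$B=\Lambda(f_0)^{-1/2}U^\top\Sigma_T(f_0)U\Lambda(f_0)^{-1/2},\qquad\xi=B^{-1/2}\Lambda(f_0)^{-1/2}U^\top X,\qquad I_i=\xi_i^2.\tag{4.3}$$

Thus $I_i$ is a tapered local cosine periodogram at the point $z_i$, prewhitened by $f_0$.

**Step II (comparison of adjacent blocks).** Let $m_*$ be the largest power of two not exceeding $\sqrt T/(C_1\delta)$. Cut $\{1,\dots,T\}$ into as many consecutive blocks of length $m_*$ as possible. Cut the remainder into blocks whose lengths are distinct powers of two. We call all these blocks *roots*, and halve each of them repeatedly down to single indices.

For a block $Q$ let $S_Q=\sum_{i\in Q}I_i$. If $Q$ has halves $Q'$ and $Q''$ of length $m$, put

$$\hat D_Q=\Phi^{-1}\Big(G_m\Big(\frac{S_{Q'}-S_{Q''}}{S_{Q'}+S_{Q''}}\Big)\Big).\tag{4.4}$$

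Here $\Phi$ is the standard normal distribution function, and $G_m$ is the distribution function of $(S'-S'')/(S'+S'')$ for independent $\chi^2_m$ variables $S',S''$. For a root $Q$ of length $m$ put

$$\hat J_Q=\begin{cases}\sqrt{m/2}\,\log(S_Q/m)&\text{if }m>1/\delta,\\[2pt] \Phi^{-1}(F_m(S_Q))&\text{if }m\le1/\delta,\end{cases}\tag{4.5}$$

where $F_m$ is the $\chi^2_m$ distribution function.

**Step III (construction of the white noise observation).** Define a vector in $\mathbb R^T$ by

$$Z=\sum_{|Q|\ge2}\hat D_Q\sqrt{\frac2{|Q|}}\,(1_{Q'}-1_{Q''})+\sum_{Q\text{ root}}\hat J_Q\sqrt{\frac2{|Q|}}\,1_Q.\tag{4.6}$$

With an independent Brownian sheet $W'$, return

$$dY^*=\Big\{\log f_0(u,\pi\omega)+\sum_{i=1}^T\big(Z_i-\sqrt{2T}\,W'(R_i)\big)1_{R_i}(u,\omega)\Big\}du\,d\omega+\sqrt{2/T}\,dW'.\tag{4.7}$$

Steps I to III define a kernel $\mathsf K_{f_0}$. The map $(S_{Q'},S_{Q''})\mapsto(S_Q,\hat D_Q)$ is a homeomorphism from $(0,\infty)^2$ onto $(0,\infty)\times\mathbb R$, and the vectors in (4.6) form an orthogonal basis. Hence $\Psi:(I_1,\dots,I_T)\mapsto Z$ is a homeomorphism from $(0,\infty)^T$ onto $\mathbb R^T$.

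This yields a kernel $\mathsf K'_{f_0}$ in the opposite direction. Given $Y$, compute

$$Z_i=T\int_{R_i}\big(dY-\log f_0(u,\pi\omega)\,du\,d\omega\big)\tag{4.8}$$

and $I=\Psi^{-1}(Z)$. Then set $\xi_i=\pm\sqrt{I_i}$ with independent fair signs, and solve (4.3) for $X$.

**Theorem 4.1.** *Let $1<s\le2$. There are constants $C,T_0$, depending only on $s$ and $L$, such that for all $T\ge T_0$, $\delta\in(0,1]$ and $f,f_0\in\mathcal F(s,L)$ with $\|\log(f/f_0)\|_{(1)}\le\delta$,*

$$\|\mathsf K_{f_0}P_f-Q_f\|_{TV}+\|\mathsf K'_{f_0}Q_f-P_f\|_{TV}\le C\big(\sqrt\delta+\delta\log T\big).$$

The bound tends to zero whenever $\delta$ is a negative power of $T$, however small the exponent. The pilot $f_0$ may therefore be much less accurate than an optimal estimator.

## 5 Data driven localization

Theorem 4.1 requires a pilot which does not depend on the noise in the data. We obtain one by rounding an estimate so coarsely that, with high probability, the result equals the rounded true value.

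**Algorithm 5.1 (choice of $f_0$).** Let $p=\lceil T^{1/16}\rceil$ and $\mathcal Z=\{(a/p,\pi b/p):a,b=0,\dots,p\}$. For each integer array $q=(q_z)_{z\in\mathcal Z}$, fix in advance a function $f_q\in\mathcal F(s,L)$ with

$$|p\log f_q(z)-q_z|\le1\qquad\text{for all }z\in\mathcal Z.\tag{5.1}$$

If no such function exists, put $f_q\equiv1$.

1. For $z\in\mathcal Z$ let $\mathcal I_z=\{i:|z_i-z|\le T^{-1/4}\}$. In $\mathcal E_T$, average $(e_i^\top X)^2$ over $\mathcal I_z$, truncate the result to $[e^{-L},e^L]$, and call its logarithm $\hat y_z$. In $\mathcal G_T$, let $\hat y_z$ be the average of $T\int_{R_i}dY$ over $\mathcal I_z$.
2. Draw $\zeta$ uniformly from $[0,1]$, independently of the data, and set $\hat q_z=\lfloor p\hat y_z+\zeta\rfloor$.
3. Use $f_0=f_{\hat q}$.

**Theorem 5.2.** *Let $1<s\le2$ and $f\in\mathcal F(s,L)$, and put $q_z^*=\lfloor p\log f(z)+\zeta\rfloor$. For large $T$ the following statements hold in both experiments, with constants depending only on $s$ and $L$.*

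*a) $\mathbb P(\hat q\ne q^*)\le CT^{-1/16}$.*

*b) For every value of $\zeta$ we have $\|\log(f/f_{q^*})\|_{(1)}\le\delta_T:=C_2T^{-(s-1)/(16s)}$.*

Algorithm 5.1, followed by the kernels of Section 4 with $\delta=\delta_T$, answers question (3).

## 6 Appendix I: Proofs of the main results

Constants $C$ depend only on $s$, $L$ and the fixed function $\rho$, and $T$ is assumed to be large. We write $\|\cdot\|_F$ for the Frobenius norm and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\|P-Q\|_{TV}\le H$, that $H^2\le\mathrm{KL}$, and that $H^2$ is subadditive over product measures. If the eigenvalues of $\Sigma$ are at least $1/C$, then

$$\|\mathcal N(0,\Sigma')-\mathcal N(0,\Sigma)\|_{TV}\le C\|\Sigma'-\Sigma\|_F.\tag{6.1}$$

This is trivial unless the right side is small. In that case it follows from $\mathrm{KL}=\frac12\sum(\nu_i-1-\log\nu_i)$, where the $\nu_i$ are the eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$.

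We use four lemmas, which are proved in Appendix II.

**Lemma 6.1.** *If $s>1$ and $f\in\mathcal F(s,L)$, the eigenvalues of $\Sigma_T(f)$ lie in $[e^{-L}/2,\,2e^L]$.*

**Lemma 6.2.** *If $g$ is real, Lipschitz and even in $\lambda$, then $\|U^\top\Sigma_T(g)U-\Lambda(g)\|_F\le C\|g\|_{(1)}$.*

**Lemma 6.3.** *Let $S'\sim e^{\theta+a}\chi^2_m$ and $S''\sim e^{\theta-a}\chi_m^2$ be independent, with $|a|\sqrt m\le1/2$. Let $\hat D$ be their comparison (4.4). Then*

$$H\Big(\mathcal L(S'+S'',\hat D),\;e^\theta\chi^2_{2m}\otimes\mathcal N(a\sqrt m,1)\Big)\le C|a|.$$

**Lemma 6.4.** *Let $S\sim e^\theta\chi^2_m$ with $|\theta|\le\delta\le1$, and let $\hat J$ be its transform (4.5). Then*

$$H^2\big(\mathcal L(\hat J),\,\mathcal N(\theta\sqrt{m/2},1)\big)\le C\min(1/m,\;m\delta^2).$$

**Proof of Theorem 4.1.** Put $h=\log(f/f_0)$ and $\theta_i=h(z_i)$. Let $\Pi_0$ be the law of independent variables $I_i\sim e^{\theta_i}\chi^2_1$. Let $\bar Q$ be the law of (2.2) with the drift replaced by $\log f_0(u,\pi\omega)+\sum_i\theta_i1_{R_i}$. We show the following claims.

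- (i) $\|\mathcal L(\xi)-\mathcal N(0,\Lambda(e^h))\|_{TV}\le C\delta$.
- (ii) $\|\Pi_0\circ\Psi^{-1}-\mathcal N(\theta,2\,\mathrm{Id})\|_{TV}\le C(\sqrt\delta+\delta\log T)$.
- (iii) $\|\bar Q-Q_f\|_{TV}\le C\delta$.

Squaring maps $\mathcal N(0,\Lambda(e^h))$ exactly to $\Pi_0$, and square roots with random signs map it back. Likewise, (4.7) maps $\mathcal N(\theta,2\,\mathrm{Id})$ exactly to $\bar Q$, and (4.8) maps it back. Since $\Psi$ and the linear map in (4.3) are bijections, the three claims give both bounds of the theorem.

*Proof of (i).* By Lemma 6.1 the eigenvalues of $B$ lie in $[1/C,C]$, and by Lemma 6.2 we have $\|B-\mathrm{Id}\|_F\le C$. Hence $\|B^{-1/2}-\mathrm{Id}\|_F\le C$.

The function $f-f_0=f_0(e^h-1)$ satisfies $\|f-f_0\|_{(1)}\le C\delta$. Write $\Lambda_1=\Lambda(e^h-1)$. Linearity of $\Sigma_T(\cdot)$ and Lemma 6.2, applied to $f-f_0$, give

$$\operatorname{Cov}(\xi)=\mathrm{Id}+B^{-1/2}(\Lambda_1+E)B^{-1/2},\qquad\|E\|_F\le C\delta.$$

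The operator norm of $\Lambda_1$ is at most $C\delta$, and

$$B^{-1/2}\Lambda_1B^{-1/2}-\Lambda_1=(B^{-1/2}-\mathrm{Id})\Lambda_1B^{-1/2}+\Lambda_1(B^{-1/2}-\mathrm{Id}).$$

Therefore $\|\operatorname{Cov}(\xi)-\Lambda(e^h)\|_F\le C\delta$, and (6.1) applies.

*Proof of (ii).* Let $\theta_Q$ be the average of $\theta_i$ over $Q$. If $Q$ has halves of length $m$, put $a_Q=(\theta_{Q'}-\theta_{Q''})/2$, so that the averages on the halves are $\theta_Q\pm a_Q$. Pairing $i\in Q'$ with $i+m\in Q''$, we obtain from (4.2) and $m\le m_*$ that

$$|a_Q|\le\tfrac12C_1\delta\sqrt{m/T},\qquad|a_Q|\sqrt m\le\tfrac12.\tag{6.2}$$

We carry out Step II in stages $r=1,2,\dots$. Stage $r$ replaces $(S_{Q'},S_{Q''})$ by $(S_Q,\hat D_Q)$ for every block $Q$ of length $2^r$, and leaves all other variables unchanged.

Let $\Pi_r$ be the law under which the variables present after stage $r$ are independent, with

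$$S_Q\sim e^{\theta_Q}\chi^2_{|Q|},\qquad\hat D_Q\sim\mathcal N\big(a_Q\sqrt{|Q|/2},\,1\big).$$

There are at most $T/2^r$ blocks of length $2^r$. By Lemma 6.3 and (6.2), the squared Hellinger distance between $\Pi_r$ and the image of $\Pi_{r-1}$ under stage $r$ is at most

$$C\sum_{|Q|=2^r}a_Q^2\le C\,\frac T{2^r}\cdot\frac{\delta^22^r}T=C\delta^2.$$

There are at most $\log_2T$ stages. By the triangle inequality, the image of $\Pi_0$ under all stages is within $C\delta\log T$ of the last law $\Pi_r$ in total variation.

Under this last law we apply Lemma 6.4 to the roots. Those of length $m_*$ contribute at most $CT/m_*^2\le C\delta^2$ to the squared Hellinger distance. The others have distinct lengths, and contribute at most

$$C\sum_{r\ge0}\min(2^{-r},2^r\delta^2)\le C\delta.$$

Thus, up to the error stated in (ii), all $\hat D_Q$ and $\hat J_Q$ are independent normal variables with variance one. Their means are the coordinates of $\theta/\sqrt2$ in the orthonormal Haar basis, which consists of the vectors $(1_{Q'}-1_{Q''})/\sqrt{|Q|}$ and, for roots, $1_Q/\sqrt{|Q|}$. For such variables the vector (4.6) has law $\mathcal N(\theta,2\,\mathrm{Id})$.

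*Proof of (iii).* On $R_i$ we have $|h(u,\pi\omega)-\theta_i|\le C\delta/\sqrt T$. The Kullback–Leibler divergence equals $T/4$ times the squared $L^2$ distance between the drifts, so it is at most $C\delta^2$. $\square$

**Proof of Theorem 5.2.**

*Proof of part a).* The rectangles $R_i$ have area $1/T$ and diameter $O(T^{-1/2})$, so $|\mathcal I_z|\ge\sqrt T/C$. Moreover, $|f(z_i)-f(z)|\le CT^{-1/4}$ for $i\in\mathcal I_z$.

In $\mathcal E_T$, Lemma 6.2 gives $\sum_i\big(\mathbb E(e_i^\top X)^2-f(z_i)\big)^2\le C$. By the Cauchy–Schwarz inequality, the average of $(e_i^\top X)^2$ over $\mathcal I_z$ estimates $f(z)$ with bias at most $CT^{-1/4}$. Its variance is at most $2\|\Sigma_T(f)\|_{op}^2/|\mathcal I_z|\le CT^{-1/2}$. Truncation does not increase the error, and the logarithm is Lipschitz on $[e^{-L},e^L]$.

In $\mathcal G_T$, the estimator $\hat y_z$ has bias at most $CT^{-1/4}$ and variance $2/|\mathcal I_z|$. In both experiments we therefore have

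$$\mathbb E|\hat y_z-\log f(z)|\le CT^{-1/4}.$$

For fixed $x,y$ we have $\mathbb P(\lfloor x+\zeta\rfloor\ne\lfloor y+\zeta\rfloor)\le|x-y|$. Hence

$$\mathbb P(\hat q\ne q^*)\le(p+1)^2\,p\,CT^{-1/4}\le CT^{-1/16}.$$

*Proof of part b).* The function $f$ itself satisfies (5.1) for $q=q^*$, and therefore so does $f_{q^*}$. Thus $h=\log(f/f_{q^*})$ is bounded by $2/p$ on $\mathcal Z$. Since $\|h\|_{(s)}\le2L$ and $h$ is even and periodic in $\lambda$, it follows that $\|h\|_\infty\le C/p$.

Let $0<\tau\le1/2$. From any point one can move a distance $\tau$ along either coordinate axis, in at least one direction, without leaving the domain. By the mean value theorem, each partial derivative of $h$ is bounded by $2\|h\|_\infty/\tau+2L\tau^{s-1}$. The choice $\tau=p^{-1/s}/2$ gives $\|h\|_{(1)}\le Cp^{-(s-1)/s}$. $\square$

**Proof of Theorem 3.1.**

*Proof of part a).* Positive definiteness is Lemma 6.1. Take $\delta=\delta_T$, and apply the kernel $\mathsf K_{f_{\hat q}}$ to $X$. This procedure does not depend on $f$.

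On the event $\{\hat q=q^*\}$ its output can be coupled to agree with that of $\mathsf K_{f_{q^*}}$. Conditionally on $\zeta$, the function $f_{q^*}$ is deterministic and $X$ still has law $P_f$. By Theorems 4.1 and 5.2, the output is therefore within

$$C\big(T^{-1/16}+\sqrt{\delta_T}+\delta_T\log T\big)\le CT^{-(s-1)/(32s)}$$

of $Q_f$ in total variation. The same argument, with $\hat q$ computed from $Y$ and with $\mathsf K'_{f_{\hat q}}$, bounds the other deficiency.

*Proof of part b).* We show that an accurate kernel would produce many more than $T$ independent signs, each correlated with its own quadratic form in $X$, and that this is impossible.

Let $n=\lceil16\sqrt T\rceil$ and $K=n^2$. Enumerate the functions

$$2\cos(2\pi lu)\cos(k\lambda),\qquad1\le k,l\le n,$$

as $\varphi_1,\dots,\varphi_K$. The functions $\varphi_i(u,\pi\omega)$ are orthonormal on $[0,1]^2$. Let $\mathcal F_T$ consist of the constant function $1$ and of

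$$f_i=1+\epsilon\,\varphi_i/\sqrt T,\qquad i=1,\dots,K,$$

where $\epsilon\in(0,1/2]$ does not depend on $T$. Since $\|\log f_i\|_{(s)}\le C\|\log f_i\|_{(1)}\le C\epsilon$, we have $\mathcal F_T\subset\mathcal F(s,L)$ for small $\epsilon$.

Put $A_i=\Sigma_T(\varphi_i)/\sqrt T$. This matrix has zero diagonal and at most $2T$ nonzero entries, each bounded by $T^{-1/2}$. Hence $\operatorname{tr}A_i^2\le2$, and $\Sigma_T(f_i)=\mathrm{Id}+\epsilon A_i$ is positive definite.

All expectations below are taken under $X\sim\mathcal N(0,\mathrm{Id})$. Let $\ell_i$ be the likelihood ratio of $P_{f_i}$ with respect to this law, and put $V_i(x)=x^\top A_ix/2$. Gaussian integration gives

$$\mathbb EV_i=0,\qquad\mathbb EV_i^2=\tfrac12\operatorname{tr}A_i^2\le1,\qquad\mathbb E\,\ell_iV_i=\tfrac\epsilon2\operatorname{tr}A_i^2,\qquad\mathbb E\,\ell_i^2=\det(\mathrm{Id}-\epsilon^2A_i^2)^{-1/2}.$$

Consequently,

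$$\mathbb E(\ell_i-1-\epsilon V_i)^2=\det(\mathrm{Id}-\epsilon^2A_i^2)^{-1/2}-1-\tfrac{\epsilon^2}2\operatorname{tr}A_i^2\le C\epsilon^4.\tag{6.3}$$

In $\mathcal G_T$, consider the signs of the variables $\sqrt{T/2}\int\varphi_i(u,\pi\omega)\,dY$. Under $f\equiv1$ they are independent and uniform. Under $f_i$ the $i$th variable is normal with variance one and mean at least $\epsilon/2$, because $x\log(1+x)\ge0.8x^2$ for $|x|\le1/2$. Its sign then has expectation at least $2\Phi(\epsilon/2)-1\ge\epsilon/3$.

Now let a kernel have total variation error at most $\eta$ on $\mathcal F_T$, and let $b\in\{-1,1\}^K$ be these signs computed from its output. Then $\mathbb E\,\ell_ib_i\ge\epsilon/3-2\eta$ and $\mathbb E\,b_i\le2\eta$. By (6.3), for a sufficiently small fixed $\epsilon$,

$$\mathbb E\,b_iV_i(X)\ge\tfrac14-4\eta/\epsilon.$$

The law of $b$ is within $\eta$ of the uniform law. On an extended probability space there is thus an exactly uniform vector $b'$ with $\mathbb P(b\ne b')\le\eta$. With $V=(V_1,\dots,V_K)$, the Cauchy–Schwarz inequality yields

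$$\mathbb E\langle b',V(X)\rangle\ge K\big(\tfrac14-4\eta/\epsilon-2\sqrt\eta\big).\tag{6.4}$$

For an upper bound put $X'=(X+\Gamma)/\sqrt2$, where $\Gamma\sim\mathcal N(0,\mathrm{Id})$ is independent of $(X,b')$. Then $X'$ is standard normal and $\mathbb E[V(X')\mid X,b']=V(X)/2$. By the data processing inequality, the mutual information satisfies

$$\mathrm I(b';X')\le\mathrm I(X;X')=\tfrac T2\log2.$$

Let $\nu_0$ be the uniform law on $\{-1,1\}^K$. Since $\int e^{\langle y,v\rangle}d\nu_0(y)\le e^{|v|^2/2}$, the Donsker–Varadhan inequality gives

$$\int\langle y,v\rangle\,d\nu(y)\le|v|\sqrt{2\,\mathrm{KL}(\nu,\nu_0)}$$

for every law $\nu$ and every $v\in\mathbb R^K$ [compare Russo and Zou (2016)]. Apply this to the conditional law of $b'$ given $X'$, with $v=V(X')$. Taking expectations, we obtain

$$\tfrac12\,\mathbb E\langle b',V(X)\rangle=\mathbb E\langle b',V(X')\rangle\le\sqrt{2\,\mathrm I(b';X')\;\mathbb E|V(X')|^2}\le\sqrt{KT}\le K/16.$$

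Together with (6.4) this implies $4\eta/\epsilon+2\sqrt\eta\ge1/8$. Hence $\eta$ is bounded below by a positive constant which depends only on $\epsilon$. $\square$

**Proof of Theorem 3.2.** See Section 7.5.

## 7 Appendix II: technical details

### 7.1 Proof of Lemma 6.1

The Hölder condition gives $|c_f(u,k)|\le C(1+|k|)^{-s}$ and $|c_f(u,k)-c_f(v,k)|\le C|u-v|$.

For $a=1-N,\dots,T-1$ let $\Sigma^{(a)}$ be the $T\times T$ matrix with entries $c_f(\max(a,0)/T,\,t-t')$ if $a<t,t'\le a+N$, and zero otherwise. Its nonzero block is a Toeplitz matrix with eigenvalues in $[e^{-L},e^L]$. Each $t$ belongs to exactly $N$ of these blocks. Hence $\tilde\Sigma=N^{-1}\sum_a\Sigma^{(a)}$ also has its eigenvalues in $[e^{-L},e^L]$.

A pair with $t-t'=k$ belongs to $(N-|k|)_+$ blocks. The corresponding entry of $\Sigma_T(f)-\tilde\Sigma$ is therefore bounded by

$$C\min\{N/T,\,(1+|k|)^{-s}\}+C\min\{1,|k|/N\}\,(1+|k|)^{-s}.$$

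Since $s>1$, the sum of these bounds over $k\in\mathbb Z$ tends to zero by dominated convergence. This sum bounds the operator norm of the symmetric matrix $\Sigma_T(f)-\tilde\Sigma$, uniformly in $f$. $\square$

### 7.2 Proof of Lemma 6.2

We first check that $U$ is orthogonal. Without the taper, the cosines in (4.1) form the discrete cosine basis of type IV on the $j$th segment, which is orthonormal. As functions of $x=t-\frac12$ they are even about $a_{j-1}$ and odd about $a_j$.

At each interior boundary $a=a_j$, and for each $x\in\{\frac12,\frac32,\dots\}$ with $x<N/2$, apply the rotation

$$\begin{pmatrix}y(a+x)\\y(a-x)\end{pmatrix}\mapsto\begin{pmatrix}\rho(x/N)&-\rho(-x/N)\\\rho(-x/N)&\rho(x/N)\end{pmatrix}\begin{pmatrix}y(a+x)\\y(a-x)\end{pmatrix}.$$

These rotations act on disjoint pairs of coordinates. They map the segmentwise cosines, extended by zero, to the vectors (4.1). Hence $U$ is orthogonal.

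As a sequence on $\mathbb Z$, $e_{j,l}$ is supported in $\mathcal B_j=\{t:a_{j-1}-N<t\le a_j+N\}$. The untapered cosines are orthonormal on the $j$th segment and on each of its two mirror images, and these three sets cover $\mathcal B_j$. Since $|w_j|\le1$, every real sequence $y$ satisfies

$$\sum_{l=1}^{N_j}\Big(\sum_{t\in\mathbb Z}y(t)e_{j,l}(t)\Big)^2\le3\sum_{t\in\mathcal B_j}y(t)^2.\tag{7.1}$$

By homogeneity we may assume $\|g\|_{(1)}\le1$. Write $c=c_g$. Parseval's identity, applied to the two partial derivatives of $g$, gives

$$\sum_{|k|\ge r}c(u,k)^2\le r^{-2}\quad(r\ge1,\ u\in[0,1]),\qquad\sum_k\int_0^1(\partial_uc(u,k))^2du\le1.\tag{7.2}$$

Let $A(t,t')=c(t/T,t-t')$ for $1\le t\le T$ and $t'\in\mathbb Z$, and let $A_T$ be its restriction to $1\le t'\le T$. It suffices to prove

- (a) $\|\Sigma_T(g)-A_T\|_F\le C$,
- (b) $\|A_TU-U\Lambda(g)\|_F\le C$.

*Proof of (a).* The entries differ only if $k=t-t'\ge1$. In that case

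$$\big(c(t/T,k)-c((t-k)/T,k)\big)^2\le\frac kT\int_{(t-k)/T}^{t/T}(\partial_uc(u,k))^2du.$$

For fixed $k$, almost every $u$ lies in at most $k$ of these intervals. By (7.2), the lags $k\le N$ contribute at most $N^2/T$ to the squared norm. The lags $k>N$ contribute at most $4\sum_t\sum_{k>N}c(t/T,k)^2\le4T/N^2$.

*Proof of (b).* For $1\le t\le T$ put

$$r_{j,l}(t)=\sum_{t'\in\mathbb Z}A(t,t')e_{j,l}(t')-g(a_j/T,\lambda_{j,l})\,e_{j,l}(t).$$

Let $\hat w_j(\nu)=\sum_tw_j(t-\frac12)e^{-i\nu t}$. The taper has support of length $O(N)$ and third differences of order $N^{-3}$. Summation by parts gives $|\hat w_j(\nu)|\le C\min(N,\,N^{-2}|\nu|^{-3})$ on $[-\pi,\pi]$, and hence

$$\int_{-\pi}^\pi|\nu|\,|\hat w_j(\nu)|\,d\nu\le C/N.$$

For the sequence $y(t)=w_j(t-\frac12)e^{i\lambda t}$, Fourier inversion yields

$$\sum_{t'\in\mathbb Z}A(t,t')y(t')-g(t/T,\lambda)y(t)=\frac1{2\pi}\int_{-\pi}^\pi\big(g(t/T,\lambda+\nu)-g(t/T,\lambda)\big)\hat w_j(\nu)e^{i(\lambda+\nu)t}\,d\nu.$$

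The right side is bounded by $C/N$. We use this for $\lambda=\pm\lambda_{j,l}$, and recall that $g$ is even in $\lambda$. Since also $|g(t/T,\lambda)-g(a_j/T,\lambda)|\le C/N$ on $\mathcal B_j$, we obtain

$$|r_{j,l}(t)|\le CN^{-3/2}.$$

The indices $t$ within distance $N$ of $\mathcal B_j$ therefore contribute at most $CT/N^2$ to $\sum_{j,l,t}r_{j,l}(t)^2$.

For all other $t$ we have $e_{j,l}(t)=0$, and (7.1) gives

$$\sum_lr_{j,l}(t)^2\le3\sum_{t'\in\mathcal B_j}c(t/T,t-t')^2.$$

Here $|t-t'|>N$, and each $t'$ lies in at most three sets $\mathcal B_j$. By (7.2), these terms contribute at most $9T/N^2$. Thus $\sum_{j,l,t}r_{j,l}(t)^2\le C$.

Finally, the entries of $A_TU-U\Lambda(g)$ differ from $r_{j,l}(t)$ only by the terms with $t'\notin\{1,\dots,T\}$. These occur only for $j=1$ and $j=M$. For $j=1$, (7.1) and (7.2) give

$$\sum_{t=1}^T\sum_l\Big(\sum_{t'\le0}A(t,t')e_{1,l}(t')\Big)^2\le3\sum_{t=1}^Tt^{-2}\le C.$$

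The case $j=M$ is the same, with $T+1-t$ in place of $t$ in the bound. $\square$

### 7.3 Proof of Lemma 6.3

By scaling we may take $\theta=0$, and we may assume $a\ne0$. Put $S=S'+S''$, $V=(S'-S'')/S$ and $\mu=a\sqrt m$. All expectations and norms below refer to the law under which $S'$ and $S''$ are independent $\chi^2_m$ variables. Under this law $S\sim\chi^2_{2m}$ is independent of $V$, and $\hat D\sim\mathcal N(0,1)$.

With respect to it, the two laws in the lemma have densities

$$\ell=\exp\Big(\frac{\sinh a}2\,SV-\frac{\cosh a-1}2\,S\Big),\qquad\tilde\ell=\exp\big(\mu\hat D-\mu^2/2\big).$$

The variable $V$ has density proportional to $(1-v^2)^{m/2-1}$. This is also the law of $\Gamma_1/|\Gamma|$, where $\Gamma$ is standard normal in $\mathbb R^{m+1}$. In particular $\mathbb EV^4=3/((m+1)(m+3))$.

The pair $(\sqrt m\,V,\hat D)$ is the monotone coupling of its marginals, and this coupling minimizes the $L^4$ distance. As $\Gamma_1/|\Gamma|$ and $|\Gamma|$ are independent,

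$$\|\sqrt m\,V-\hat D\|_{L^4}\le\Big\|\sqrt m\,\frac{\Gamma_1}{|\Gamma|}-\Gamma_1\Big\|_{L^4}=\|V\|_{L^4}\,\big\|\sqrt m-|\Gamma|\big\|_{L^4}\le\frac C{\sqrt m}.$$

Now write

$$\log\ell=\frac{\sinh a}a\cdot\frac S{2m}\cdot\mu\sqrt m\,V-\frac{2(\cosh a-1)}{a^2}\cdot\frac S{2m}\cdot\frac{\mu^2}2.$$

The two fractions involving $a$ equal $1+O(a^2)=1+O(1/m)$, and $\|S/(2m)-1\|_{L^4}\le C/\sqrt m$. Since $S$ and $V$ are independent and $|\mu|\le1/2$, it follows that

$$\|\log\ell-\log\tilde\ell\|_{L^4}\le C|\mu|/\sqrt m=C|a|.$$

Because $ma^2\le1/4$, we also have

$$\mathbb E\,\ell^2=(5-4\cosh a)^{-m/2}\le C,\qquad\mathbb E\,\tilde\ell^2=e^{\mu^2}\le C.$$

The inequality $(\sqrt\ell-\sqrt{\tilde\ell})^2\le\frac14(\log\ell-\log\tilde\ell)^2(\ell+\tilde\ell)$ and the Cauchy–Schwarz inequality now give $H^2\le Ca^2$. $\square$

### 7.4 Proof of Lemma 6.4

Suppose first that $m\le1/\delta$. For $\theta=0$ the two laws coincide. Their Kullback–Leibler divergences from this common law are $\frac m2(e^\theta-1-\theta)$ and $m\theta^2/4$. The triangle inequality for $H$ gives $H^2\le Cm\delta^2$.

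Suppose now that $m>1/\delta$. The parameter $\theta$ shifts both laws by the same amount, so we may take $\theta=0$. With $\kappa=m/2$, the density of $\hat J$ is

$$y\mapsto\frac{\kappa^{\kappa-1/2}}{\Gamma(\kappa)}\exp\big(\sqrt\kappa\,y-\kappa e^{y/\sqrt\kappa}\big),$$

where $\Gamma(\cdot)$ denotes the gamma function. Stirling's bound states that

$$\log\Gamma(\kappa)\le(\kappa-\tfrac12)\log\kappa-\kappa+\tfrac12\log(2\pi)+\tfrac1{12\kappa}.$$

It yields

$$\mathrm{KL}\big(\mathcal N(0,1),\mathcal L(\hat J)\big)\le\kappa\big(e^{1/(2\kappa)}-1\big)-\frac12+\frac1{12\kappa}\le\frac Cm.\qquad\square$$

### 7.5 Proof of Theorem 3.2

In this proof the constants also depend on $s'$ and on the bound for $\|\psi\|_{(s')}$. Fix $t$, put $u=t/T$, and define for $0\le y\le1-u$

$$d_k(y)=\frac1{2\pi}\int_{-\pi}^\pi\big(\psi(u+y,\lambda)-\psi(u,\lambda)\big)\,\overline{\psi(u,\lambda)}\,e^{i\lambda k}\,d\lambda.$$

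Then $d_k(0)=0$, and for $0\le k\le T-t$,

$$\operatorname{Cov}(X_{t+k,T},X_{t,T})-c_f(u,k)=d_k(k/T).$$

By Jackson's theorem and Parseval's identity, the Fourier coefficients of order at least $r$ of a periodic function with bounded Hölder norm of order $\alpha$ have $\ell^2$ norm at most $Cr^{-\alpha}$. We use this with $\alpha=s'-1$ and with $\alpha=s'$, and also integrate the first bound in $y$. This gives

$$\Big(\sum_{k\ge r}|d_k'(y)|^2\Big)^{1/2}\le Cr^{1-s'},\qquad\Big(\sum_{k\ge r}|d_k(y)|^2\Big)^{1/2}\le C\min\big(r^{-s'},\,y\,r^{1-s'}\big).$$

Since $|d_k(k/T)|^2\le2\int_0^{k/T}|d_k(y)|\,|d_k'(y)|\,dy$, the Cauchy–Schwarz inequality yields

$$\sum_{\substack{r\le k<2r\\k\le T-t}}|d_k(k/T)|^2\le\frac CT\,r^{2-2s'}\min(1,\,r^2/T).$$

We sum over $r=1,2,4,\dots$ and over $t$. As $1<s'<2$, the squared Frobenius distance between the covariance matrix of (3.1) and $\Sigma_T(f)$ is at most $CT^{1-s'}$. The assertion follows from Lemma 6.1, (6.1) and Theorem 3.1a). $\square$
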